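\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{openProblem}{Open Problem}

\title{Powers but not Squares:\\ Two-way Quantum Finite Automata in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When Ambainis and Watrous introduced the two-way finite automaton with quantum and classical states (2QCFA), they asked whether it can recognize $L_{square}=\{a^nb^{n^2}\}$ and $L_{power}=\{a^nb^{2^n}\}$, and if so, whether it can do this in polynomial time. Exponential-time algorithms have long been known. We settle the question of polynomial time for both languages.

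A 2QCFA with two qubits and efficiently computable amplitudes recognizes $L_{power}$ with bounded error in expected polynomial time. In contrast, no 2QCFA, whatever its amplitudes, recognizes $L_{square}$ with bounded error in expected time $2^{o(\sqrt N)}$ on inputs of length $N$. If the error must be one-sided, the optimal expected time for both languages is $2^{\Theta(N)}$.

The algorithm uses two representations of $\Z$ with prescribed Diophantine behavior on the powers of two. The lower bound for squares rests on a stability theorem for quantum Markov chains driven by rare classical events.
\end{abstract}

\section{Introduction}

What can be computed with a quantum memory whose size does not grow with the input? A standard setting for this question is the 2QCFA of Ambainis and Watrous \cite{AW}, in which a classical two-way finite control operates a fixed number of qubits. Such a machine recognizes $\{a^nb^n\}$ in expected polynomial time \cite{AW}, whereas a two-way probabilistic automaton recognizes only regular languages in that time \cite{DS}.

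Ambainis and Watrous ended their paper by listing four languages and asking whether 2QCFA recognize them, and whether they do so in polynomial time. Two of the four ask whether the equality test can be upgraded to nonlinear arithmetic:
\[L_{square}=\{a^nb^{n^2}:n\in\mathbb N\},\qquad L_{power}=\{a^nb^{2^n}:n\in\mathbb N\}.\]
A general theorem of Yakary{\i}lmaz and Say \cite{YS} gives exponential-time algorithms for both. To our knowledge, the question of polynomial time has remained open. The known polynomial-time algorithms need extra help, such as a second tape \cite{ZLQ} or an input that lists the intermediate values \cite{SY,Say25}. The general lower bound of Remscrim \cite{R21}, which also underlies the recent hierarchy theorems of Say \cite{Say25,Say26}, is a fixed power of the number of prefixes that the language distinguishes. For a subset of $a^*b^*$ that number is only $O(N^2)$.

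We answer the question for both languages. The faster-growing function turns out to be the easier one.

Our starting point is Remscrim's approach to group word problems \cite{R20}. He equips a 2QCFA with a \emph{distinguishing family of representations}: a few low-dimensional unitary representations, at least one of which keeps each nontrivial group element quantifiably far from the identity. For the group $\Z$, such families come from Diophantine approximation. We use a family with control from both sides. For each power of two $m$, one of our two representations maps $m$ to a rotation whose angle is polynomially small, but no smaller. The input thus hands the machine a fine rotation, with which it can compare the probabilities $2^{-n}$ and $1/m$. Along the squares, equidistribution rules out such a family, and we prove that no other mechanism can replace it.

\subsection{Statement of the Main Results}

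Throughout, $N$ is the length of the input. For $f:\mathbb N\to\Z$, let $L_f=\{a^nb^{f(n)}:f(n)\ge0\}$.

\begin{definition}
The class $\mathsf{B2QCFA}(T)$ consists of the languages recognized by some 2QCFA that runs in expected time $O(T(N))$ and errs with probability at most a constant $\epsilon<\frac12$ on every input. The class $\mathsf{coR2QCFA}(T)$ is defined in the same way, except that members must be accepted with certainty. As in \cite{AW}, the amplitudes are unrestricted.
\end{definition}

\begin{theorem}\label{thm:power}
Let $B\ge2$ be an integer and let $\epsilon>0$. A 2QCFA with two qubits and polynomial-time computable amplitudes recognizes $\{a^nb^{B^n}:n\in\mathbb N\}$ with error at most $\epsilon$ in expected time $O(N^{540})$.
\end{theorem}

We have made no attempt to optimize the exponent. Four of the amplitudes are presumably transcendental; see Section~\ref{sec:discussion}. The lower bounds below hold for all complex amplitudes and for any constant number of qubits.

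\begin{theorem}\label{thm:poly}
Let $f\in\Z[x]$ have degree $D\ge2$ and positive leading coefficient. If $T(N)=2^{o(N^{1/D})}$, then $L_f\notin\mathsf{B2QCFA}(T)$.
\end{theorem}

\begin{corollary}
$L_{power}\in\mathsf{B2QCFA}(N^{O(1)})$, but $L_{square}\notin\mathsf{B2QCFA}(2^{o(\sqrt N)})$.
\end{corollary}

The machine of Theorem~\ref{thm:power} has two-sided error, while the machines in \cite{AW} have one-sided error. We settle that version of the question as well.

\begin{theorem}\label{thm:onesided}
Let $f$ be a polynomial as in Theorem~\ref{thm:poly}, or let $f(n)=B^n$ for an integer $B\ge2$. If $T(N)=2^{o(N)}$, then $L_f\notin\mathsf{coR2QCFA}(T)$.
\end{theorem}

This is optimal. By \cite{YS}, the zero set of any finite automaton with rational weights lies in $\mathsf{coR2QCFA}(2^{O(N)})$, and such an automaton can compute $f(n)-m$ on $a^nb^m$.

\begin{corollary}
The optimal expected time of a one-sided bounded-error 2QCFA is $2^{\Theta(N)}$ for both $L_{square}$ and $L_{power}$. In particular, permitting two-sided error can reduce the running time of a 2QCFA from exponential to polynomial.
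\end{corollary}

\subsection{Outline of the Paper}

In Section~\ref{sec:power} we construct the two representations and prove Theorem~\ref{thm:power}. In Section~\ref{sec:tame} we show that, for a class of quantum Markov chains depending on a small parameter, the limiting behavior is determined by leading terms alone. In Section~\ref{sec:lower} we show that a 2QCFA on $a^nb^m$ is such a chain, up to exponentially small error, once certain phases are frozen at generic values. It therefore cannot tell $m=f(n)$ from $m=f(n)+q$ for a suitable constant $q$. The same description of the machine, together with a $p$-adic argument, gives Theorem~\ref{thm:onesided}. Section~\ref{sec:discussion} relates the results to earlier work on coins and lists open problems.

\section{Preliminaries}

\subsection{The 2QCFA}

A 2QCFA has finitely many classical states, a finite-dimensional quantum register, and a head that moves on the input between two end-markers. The classical state and the scanned symbol select a unitary or a projective measurement. The outcome then selects the next classical state and a move of the head. For the lower bounds we allow any quantum operation with finitely many outcomes.

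Combine the classical state and the register into one Hilbert space $\mathcal H$. Each tape symbol then determines a \emph{walk}: finitely many operators $K_e$ on $\mathcal H$ with $\sum_eK_e^\dagger K_e=I$, each with a displacement $s_e\in\{-1,0,1\}$. A \emph{path} $\gamma=(e_1,\dots,e_t)$ has operator $K_\gamma=K_{e_t}\cdots K_{e_1}$ and displacement $s(\gamma)=\sum_is_{e_i}$. It is \emph{closed} if $s(\gamma)=0$. The \emph{sum over} a set of paths is the map $\rho\mapsto\sum_\gamma K_\gamma\rho K_\gamma^\dagger$.

\subsection{Completely Positive Maps}

See \cite{Wat} for background. All maps are linear and preserve Hermiticity. We write $A\le A'$ if $A'-A$ is completely positive (CP); composition with a CP map preserves this order. A \emph{channel} is a trace-preserving CP map. The letters $C$ and $\kappa$ denote positive constants that may change between uses. For a CP map $A$, put
\[V(A)=\{\Delta:-CA\le\Delta\le CA\text{ for some }C\}.\]
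This is the real vector space of maps whose Choi matrix is supported on the span of the Kraus operators of $A$. We use the following standard facts.
\begin{enumerate}[(F1)]
\item There is a constant $C_A$ such that $\pm\Delta\le C_A\|\Delta\|A$ for all $\Delta\in V(A)$.
\item $V(A)V(A')\subseteq V(AA')$.
\item A trace-nonincreasing CP map has bounded powers. If its spectral radius is $1$, it has a fixed state. Its spectral projection for the eigenvalues of modulus one is a limit of its powers, and so is CP.
\item For a channel $\Phi$, the limit $\Pi(\Phi)=\lim_t\frac1t\sum_{i=1}^t\Phi^i$ exists and is a channel. It is the projection onto $\ker(\id-\Phi)$ along $\im(\id-\Phi)$, and it equals $\lim_{\lambda\downarrow0}\lambda((1+\lambda)\id-\Phi)^{-1}$.
\end{enumerate}

\subsection{Exponential Polynomials and Generic Points}

An \emph{exponential polynomial} is a finite sum $\sum_ip_i(n)\lambda_i^n$, with polynomials $p_i$ and \emph{bases} $\lambda_i\in\C^\times$. Every linear recurrence sequence is eventually of this form.

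Let $\T$ be the unit circle. A statement holds for \emph{generic} $u\in\T^r$ if it holds outside the zero set of some nonzero Laurent polynomial. Let $h(t,u)$ be a nonzero rational function. Extracting the leading coefficients in $t$ shows that there is an integer $k$ such that, uniformly for $u'$ near a generic point $u$,
\begin{equation}\label{eq:leading}
h(t,u')=t^k\bigl(h_0(u')+O(1/t)\bigr)\qquad(t\to\infty),
\end{equation}
where $h_0$ is continuous near $u$ and $h_0(u)\ne0$.

We use Weyl's theorem \cite{Weyl} in the following form. Suppose that $\omega\in\T^r$ has multiplicatively independent coordinates and that $g\in\Z[x]$ has degree at least $2$. Then $(\omega^n,\omega^{g(n)})$ is equidistributed in $\T^{2r}$ as $n$ runs through any arithmetic progression. In particular, $\omega^n$ is equidistributed in $\T^r$.

\section{Recognizing Powers with a 2QCFA}\label{sec:power}

\subsection{Diophantine Approximation}

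For real $\theta$, let $U_\theta:\Z\to\mathrm{SO}(2)$ be the representation that sends $m$ to the rotation by $\pi\theta m$. Up to sign, $U_\theta(m)$ is a rotation by $\pm\delta_\theta(m)$, where $\delta_\theta(m)=\pi\dist(m\theta,\Z)\in[0,\frac\pi2]$. Define
\[\theta_i=\sum_{k\ge0,\ k\equiv i\ (\mathrm{mod}\ 2)}B^{-16^k}\qquad(i=0,1).\]
Reading the digits of an angle by multiplying it by $B^n$ is an idea of Adleman, DeMarrais and Huang \cite{ADH}, which was adapted to 2QCFA in \cite{SY}. Here the digits carry no information, and only the gaps between them matter.

\begin{lemma}\label{lem:angles}
If $m=B^n$ with $n\ge1$, then $m^{-255}\le\delta_{\theta_i}(m)\le m^{-11}$ for some $i\in\{0,1\}$.
\end{lemma}
\begin{proof}
Choose $k\ge2$ with $16^{k-2}\le n<16^{k-1}$, and let $i\equiv k\pmod2$. The terms of $m\theta_i$ with index at most $k-2$ are integers. The other terms sum to a number between $B^{n-16^k}$ and $2B^{n-16^k}$. Since $16n<16^k\le256n$, this number lies in $[m^{-255},2m^{-15}]$. Finally, $2\pi m^{-15}\le m^{-11}$.
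\end{proof}

\subsection{Computing with Small Rotations}

Fix $\theta$ and an input $a^nb^m$ with $m\ge8$, and write $\delta=\delta_\theta(m)$. One qubit is the \emph{memory}. The other is used only to toss coins, which leaves the memory undisturbed. Each of the following subroutines takes expected time $O(N)$.
\begin{enumerate}[(a)]
\item The \emph{$a$-coin} is $1$ with probability $B^{-n}$. It tosses a coin of bias $1/B$ at each $a$ and takes the conjunction.
\item The \emph{$b$-coin} is $1$ with probability $1/m$. As in \cite{AW}, it performs a fair random walk from the first $b$. It returns $1$ if the walk reaches the last $b$, detected by looking one cell ahead, before it leaves the block on the left. A conjunction of $j$ such coins has bias $m^{-j}$.
\item A \emph{sweep} applies $U_\theta(1)$ to the memory at each $b$, or $U_\theta(-1)$ at each $b$. It thus implements $U_\theta(\pm m)$. Resetting the memory, sweeping once and measuring gives a coin of bias $\sin^2\delta$.
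\end{enumerate}

The next subroutine uses the memory as an analog counter, following Aaronson and Drucker \cite{AD}. The \emph{counter} first resets the memory. It then repeats the following step: toss both coins, let $Y$ be the $a$-coin minus the $b$-coin, apply $U_\theta(Ym)$, and stop with probability $m^{-7}$. Finally, it measures the memory. The expected time is $O(m^7N)$. Let $\xi$ be the probability that the result is $1$.

\begin{lemma}\label{lem:counter}
If $m=B^n$, then $\xi\le\delta^2m^7$. If $m\ne B^n$ and $\delta\le m^{-10}$, then $\xi\ge\delta^2m^{10}/8$.
\end{lemma}
\begin{proof}
The number of steps $\tau$ is geometric with mean $m^7$, and is independent of the values $Y_1,Y_2,\dots$. With $Z=Y_1+\dots+Y_\tau$, we have $\xi=\E\sin^2(\delta Z)$.

If $m=B^n$, then $\E Y=0$. Hence $\E Z^2\le\E\tau=m^7$, which gives the first claim.

Otherwise, $|\E Y|=|B^{-n}-1/m|\ge1/(2m^2)$, because $B^n$ is an integer different from $m$. Hence $\E Z^2\ge(\E Y)^2\,\E\tau^2\ge m^{10}/4$. Also $\E Z^4\le\E\tau^4\le24m^{28}$. The inequality $\sin^2y\ge y^2-y^4/3$ now gives
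\[\xi\ge\delta^2\bigl(m^{10}/4-8\delta^2m^{28}\bigr)\ge\delta^2\bigl(m^{10}/4-8m^8\bigr)\ge\delta^2m^{10}/8.\qedhere\]
\end{proof}

The machine does not know $\delta$, and on non-members $\delta$ is not under our control. The following procedure, the \emph{$\theta$-test}, deals with both problems by letting four events compete.

\medskip\noindent Repeat indefinitely:\\
\hspace*{8mm}\underline{reject} with probability $p_1=m^{-532}$;\\
\hspace*{8mm}\underline{reject} with probability $p_2=\sin^4\delta$;\\
\hspace*{8mm}\underline{reject} with probability $p_3=m^{-29}\xi$;\\
\hspace*{8mm}\underline{accept} with probability $p_4=m^{-21}\sin^2\delta$.
\medskip

\noindent Each line is a conjunction of a fixed number of the subroutines above.

\begin{lemma}\label{lem:test}
The $\theta$-test runs in expected time $O(N^{540})$. If $m\ne B^n$, it accepts with probability at most $3/m$, for every $\theta$. If $m=B^n$ and $m^{-255}\le\delta\le m^{-11}$, it rejects with probability at most $6/m$.
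\end{lemma}
\begin{proof}
The expected number of rounds is at most $1/p_1$, and a round takes expected time $O(m^7N)$. Let $p=1-(1-p_1)(1-p_2)(1-p_3)$. The test rejects with probability $p/(p+(1-p)p_4)$. So it accepts with probability at most $p_4/\max(p_1,p_2,p_3)$, and it rejects with probability at most $(p_1+p_2+p_3)/p_4$ whenever $p_4>0$. We use $\frac2\pi\delta\le\sin\delta\le\delta$.

Let $m\ne B^n$. If $\delta=0$, the test never accepts. If $0<\delta\le m^{-10}$, then Lemma~\ref{lem:counter} gives $p_4/p_3\le8/m^2\le1/m$. If $\delta>m^{-10}$, then $p_4/p_2\le\pi^2/(4m)$.

In the last case of the lemma, $p_1/p_4\le\pi^2/(4m)$ and $p_2/p_4\le1/m$ by the bounds on $\delta$, and $p_3/p_4\le\pi^2/(4m)$ by Lemma~\ref{lem:counter}. The sum is less than $6/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
The machine rejects inputs outside $a^*b^*$, and it decides those with $m<\max(8,6/\epsilon)$ deterministically. On all other inputs it runs the $\theta_0$-test and the $\theta_1$-test, and accepts if either test accepts. By Lemmas~\ref{lem:angles} and~\ref{lem:test}, the error is at most $6/m\le\epsilon$. Up to sign, the amplitudes are algebraic numbers together with $\cos\pi\theta_i$ and $\sin\pi\theta_i$. Each can be computed to $k$ bits in time polynomial in $k$.
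\end{proof}

\section{Tame Families of Channels}\label{sec:tame}

The counter detects a tiny relative change in the bias of a coin. We now show that this is impossible for a chain whose small parameter enters only through classical probabilities. A \emph{family} is a map-valued function $\Phi(x)=\sum_j\Phi^{(j)}x^j$ that is analytic near $x=0$.

\begin{definition}
A \emph{skeleton} of $\Phi$ is a sequence $(S_0,S_1,\dots)$ of CP maps such that
\[\Phi^{(j)}-S_j\in V(S_0+\dots+S_{j-1})\qquad\text{for all }j\ge0.\]
In particular, $\Phi^{(0)}=S_0$. A family with a skeleton is \emph{tame}. Two families with a common skeleton are \emph{twins}.
\end{definition}

For example, consider $\sum_ip_i(x)A_i$, where the $A_i$ are fixed CP maps and the analytic weights $p_i(x)$ are positive for small $x>0$. This family is tame, and changing the weights without changing their leading terms produces a twin. Conjugation by a rotation through the angle $x$ is not tame.

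\begin{lemma}\label{lem:closure}
The following statements hold.
\begin{enumerate}[(i)]
\item A tame family is CP for all small $x>0$.
\item If $\Phi,\Phi'$ are twins and $\Psi,\Psi'$ are twins, then so are $\Phi+\Psi,\Phi'+\Psi'$, and so are $\Phi\Psi,\Phi'\Psi'$.
\item If $\Theta,\Theta'$ are trace-preserving twins and $0<c<1$, then so are $\sum_{t\ge0}c(1-c)^t\Theta^t$ and $\sum_{t\ge0}c(1-c)^t\Theta'^{\,t}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The spaces $V(S_0+\dots+S_j)$ stabilize at some $j=J$. Put $S(x)=\sum_{j\le J}x^jS_j$. For small $x>0$, (F1) bounds each term $x^j(\Phi^{(j)}-S_j)$ with $j\le J$ from below by $-CxS(x)$. The same bound holds for the tail $\sum_{j>J}x^j\Phi^{(j)}$. Thus $\Phi(x)\ge(1-Cx)S(x)\ge0$.

(ii) Skeletons add. For products, let $(S_j)$ and $(Q_j)$ be the two skeletons. By (F2),
\[\Phi^{(i)}\Psi^{(j)}-S_iQ_j=(\Phi^{(i)}-S_i)\Psi^{(j)}+S_i(\Psi^{(j)}-Q_j)\in V\Bigl(\sum_{i'+j'<i+j}S_{i'}Q_{j'}\Bigr).\]
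So the product of the two skeletons, as formal power series, is a skeleton of both products.

(iii) By (ii), the formal power $S^t$ of the common skeleton is a skeleton of $\Theta^t$ and of $\Theta'^{\,t}$. Since $S_0$ is a channel, the $j$th coefficient of each of these three series is $O(t^j)$. Hence the weighted sums converge coefficientwise. Each space $V(\cdot)$ is closed, so $\sum_tc(1-c)^tS^t$ is a common skeleton.
\end{proof}

\begin{lemma}\label{lem:extreme}
Let $E$ be an idempotent channel. Suppose $\Delta\in V(E)$ satisfies $E\Delta E=\Delta$ and $\Tr\circ\Delta=0$. Then $\Delta=0$.
\end{lemma}
\begin{proof}
For small $\eta>0$, both $E\pm\eta\Delta$ are channels, so they have bounded powers. On $\im E$ they act as $\id\pm\eta\Delta$. Every eigenvalue $\mu$ of $\Delta$ therefore satisfies $|1\pm\eta\mu|\le1$, which forces $\mu=0$. A nonzero nilpotent $\Delta$ would make the powers unbounded.
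\end{proof}

\begin{theorem}[Stability]\label{thm:stability}
If $\Phi$ and $\Phi'$ are trace-preserving twins, then $\lim_{x\downarrow0}\Pi(\Phi(x))$ and $\lim_{x\downarrow0}\Pi(\Phi'(x))$ exist and are equal.
\end{theorem}
\begin{proof}
Let $E$ be a constant idempotent channel with $E\Phi E=\Phi$ and $E\Phi'E=\Phi'$; initially $E=\id$. We argue by induction on the rank of $E$. Every construction below is applied to both twins, with the same constants.

\emph{Step 1: rescaling time.} Suppose $S_0=E$. Let $a\ge1$ be the least index with $S_a\notin V(E)$, and put $a=\infty$ if there is none. For $1\le j<a$, both $\Phi^{(j)}$ and $\Phi'^{(j)}$ lie in $V(E)$, so they vanish by Lemma~\ref{lem:extreme}. If $a=\infty$, then $\Phi=\Phi'=E$ and we are done.

Otherwise, the same lemma gives $\Phi^{(a)}=\Phi'^{(a)}$. This map is nonzero, because it lies outside $V(E)$. Choose $b>0$ with $\Phi^{(a)}+bE\ge S_a+E$, and replace $\Phi$ by
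\[\widetilde\Phi=E+\frac{\Phi-E}{bx^a}.\]
The new families are trace-preserving twins, with skeleton $(E+\Phi^{(a)}/b,\ S_{a+1}/b,\ S_{a+2}/b,\dots)$. The maps $\id-\widetilde\Phi(x)$ and $\id-\Phi(x)$ agree on $\ker E$ and are proportional on $\im E$. So $\Pi$ is unchanged. We may therefore assume that $S_0\ne E$.

\emph{Step 2: splitting off the fast dynamics.} Let $P=\Pi(S_0)$. Then $EPE=P$. Also $P\ne E$, since otherwise $S_0=S_0P=P=E$. Hence $P$ has smaller rank than $E$. Put $\Psi=\sum_{t\ge1}2^{-t}\Phi^t$. The identity $\id-\Psi=2(\id-\Phi)(2\,\id-\Phi)^{-1}$ shows that $\Pi(\Psi)=\Pi(\Phi)$.

Every positive power of $S_0$ lies in $V(\Psi^{(0)})$, and hence so does $P$. Thus $\Psi^{(0)}\ge2cP$ for some $c\in(0,\frac12]$. As in Nummelin's splitting of a Markov chain \cite{Num}, define
\[\Theta=\frac{\Psi-cP}{1-c},\qquad W=\sum_{t\ge0}c(1-c)^t\Theta^t,\qquad\Xi=PWP.\]
Subtracting $cP$ from the first term of a skeleton of $\Psi$ changes none of the spaces $V(\cdot)$ in the definition. By Lemma~\ref{lem:closure}, each of $\Theta,W,\Xi$ therefore forms a trace-preserving pair of twins with its primed counterpart. We claim that, for small $x>0$,
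\begin{equation}\label{eq:reduce}
\Pi(\Psi)=W\,\Pi(\Xi)\,W.
\end{equation}
This suffices, because the induction hypothesis applies to $\Xi,\Xi'$ and $P$, and because $W(0)=W'(0)$.

To prove the claim, fix $x$ and write $Y=\Pi(\Xi)$. Then $Y=PYP$ and $YWY=Y$. Since $W$ is a combination of the $\Theta^t$ with positive weights, $Y\Theta^tY\in V(Y)$ for each $t$. Lemma~\ref{lem:extreme} gives $Y\Theta^tY=Y$, and hence $YW^2Y=Y$.

Now $\id-\Psi=c(W^{-1}-P)$. It follows that $WYW(\id-\Psi)=c(WY-WY\Xi)=0$. If $\Psi\rho=\rho$, then $\rho=W\sigma$, where $\sigma=P\rho$ satisfies $\Xi\sigma=\sigma$. Thus $\sigma=Y\sigma$, and $WYW\rho=WYW^2Y\sigma=W\sigma=\rho$. By (F4), these two properties give \eqref{eq:reduce}.
\end{proof}

\section{Lower Bounds on the Running Time}\label{sec:lower}

Fix a 2QCFA $M$ that recognizes $L_f$ and halts with probability one on every input.

\subsection{Reduction to a Chain of Constant Size}

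We describe the computation by its crossings of a few tape positions, in the spirit of \cite{GW,DS,R21}. First modify $M$ so that, on halting, it walks to the left end-marker and stays there, remembering its verdict.

A vector $\psi$ is \emph{confined} for a walk if there is a $d$ such that $K_\gamma\psi=0$ whenever $|s(\gamma)|\ge d$. The confined vectors form a subspace $\mathcal N$. By finite dimensionality, a single $d$ serves all confined vectors of the walks for $a$ and for $b$. The \emph{core} of a block of $a$'s or $b$'s is what remains after $d$ cells are removed at each end.

\begin{lemma}
We may assume that the walks used in the cores have no nonzero confined vectors.
\end{lemma}
\begin{proof}
The probability that the head forever stays at distance less than $d$ from its current cell is $\Tr(Z\rho)$, for an operator $0\le Z\le I$. This operator is the identity on $\mathcal N$, so it dominates the projection onto $\mathcal N$. Since $M$ halts with probability one, its state on a core cell is always orthogonal to $\mathcal N$.

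We may therefore begin each step in a core by measuring $\{\mathcal N,\mathcal N^\perp\}$, and pass to a rejecting state on the outcome $\mathcal N$. This changes no actual computation. Halted states are orthogonal to $\mathcal N$ and travel left without bound. So a vector that is confined for the new walk never acquires a component in $\mathcal N$. It is then confined for the old walk and orthogonal to $\mathcal N$, and hence it is zero.
\end{proof}

From now on, $n$ and $m$ denote the lengths of the two cores. An input is a member exactly when $m=g(n)$, where $g(n)=f(n+2d)-2d$.

Consider a core with cells $1,\dots,n$. Let $G_n$ be the map that performs one step on these cells and discards whatever leaves them. A fixed state of $G_n$ would be supported on confined vectors. By (F3), $G_n$ has spectral radius less than one, so the head leaves the core with probability one. Start the head at cell $1$. Let $R_n$ be the sum over the paths that leave at $0$, and let $X_n$ be the sum over those that leave at $n+1$. Then $R_n+X_n$ is a channel. We call these maps and their mirror images, for both letters, the \emph{block maps}.

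There are $4d+2$ cells outside the cores. Observing $M$ only on those cells gives a channel $\Phi_{n,m}$ on a space $\mathcal S$ of fixed dimension. It has the form
\begin{equation}\label{eq:chain}
\Phi_{n,m}=A_0+\sum_iA_i\circ(\text{a block map})\circ A_i',
\end{equation}
where $A_0,A_i,A_i'$ are fixed CP maps. Let $\rho_0$ be the initial state. Let $P_{acc}$ and $P_{rej}$ project onto the two absorbing subspaces at the left end-marker. If $M$ halts within $t$ steps, then the chain is absorbed within $t+O(1)$ steps.

\subsection{Crossing a Block}

Fix one of the core walks and run it on all of $\Z$. Let $F$ be the sum over the paths from $0$ that stop on first reaching $1$. This map is CP and trace-nonincreasing. We will compare $X_n$ with a power of $F$, using classical path decompositions. For $\ell\ge1$, let $\Gamma_\ell$ be the sum over the closed paths from $0$ that avoid $\ell$, including the empty path. Thus $\Tr\Gamma_\ell(\rho)$ is the expected number of visits to $0$ before reaching $\ell$.

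\begin{lemma}\label{lem:visits}
$\|\Gamma_\ell\|=O(\ell)$.
\end{lemma}
\begin{proof}
We first show that $\Gamma_\ell$ is finite. We have $\Gamma_\ell=\sum_iU^i$, where $U$ is the sum over the first returns to $0$ that avoid $\ell$. If the series diverges, then $U$ has a fixed state by (F3). From a vector $\psi\ne0$ in its support, the walk almost surely returns to $0$ infinitely often and never reaches $\ell$.

The subspaces $\mathcal N_j=\{\varphi:K_\gamma\varphi=0\text{ whenever }s(\gamma)\ge j\}$ increase with $j$, and so they stabilize at some $j_0$. We have $\psi\in\mathcal N_\ell$. If $s(\gamma)\le-j_0$, then $K_\gamma\psi\in\mathcal N_{\ell-s(\gamma)}\subseteq\mathcal N_{j_0}$, so the walk cannot return to $0$ after $\gamma$. Hence $K_\gamma\psi=0$. Thus $\psi$ is confined, a contradiction.

Next, let $A$ be the channel $\rho\mapsto\sum_eK_e\rho K_e^\dagger$, and let $\sigma$ be a fixed state of $A$ with maximal support $\mathcal R$. The subspace $\mathcal R$ is invariant under every $K_e$. Let $W_j$ be the sum over the paths from $j$ to $0$ that stay below $j$ after their start, with $W_0=\id$. No such path is a proper suffix of another. In the path expansion of $A^t(\sigma)=\sigma$, keep only the paths that end with one of these. Letting $t\to\infty$ gives $W_j(\sigma)\le\sigma$.

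Classify the visits to $0$ by the largest position $j$ reached so far, and cut each path at its first and last visits to $j$. This gives
\[\Gamma_\ell=\sum_{j=0}^{\ell-1}W_j\Gamma_1F^j.\]
If the state $\rho$ is supported on $\mathcal R$, then $\Gamma_1F^j\rho\le C\sigma$. So $\Tr\Gamma_\ell(\rho)\le C\ell$ for these states.

Finally, let $P$ project onto $\mathcal R$ and let $Q=I-P$. The quantity $\Tr(QA^t\rho)$ is nonincreasing in $t$, and it tends to $\Tr(Q\,\Pi(A)\rho)=0$. Choose $t$ so that it is at most $\frac14$ for all states $\rho$. Let $v$ be the maximum of $\Tr\Gamma_\ell(\rho)$ over all states. Run the walk for $t$ steps, and apply the inequality $\rho'\le2P\rho'P+2Q\rho'Q$ to the unnormalized state $\rho'$ at each position. Later visits to $0$ can be counted from the next arrival there, so $v\le t+2C\ell+v/2$. Since $v$ is finite, $v=O(\ell)$.
\end{proof}

\begin{lemma}\label{lem:sandwich}
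There are constants $k$ and $C$ such that, with $\widehat X_n=F^{n-k}X_k$, for all $n\ge2k$,
\[R_k\le R_n\le CR_k,\qquad\frac1{Cn}\widehat X_n\le X_n\le\widehat X_n.\]
\end{lemma}
\begin{proof}
The maps $R_n$ are increasing and bounded, so the spaces $V(R_n)$ stabilize. By (F1), the first pair of inequalities holds for all large $k$.

Choose finitely many closed paths whose operators span those of all closed paths, and let $\Lambda$ be the sum over them. Take $k$ larger than all their lengths. We have $X_n=HX_k$, where $H$ is the sum over the paths from $k+1$ that stop on reaching $n+1$ and avoid $0$. Dropping the last condition gives $H\le F^{n-k}$.

For the other direction, cut at the last visit to $k+1$. This gives $F^{n-k}=H'\Gamma_{n-k}$, where $H'$ is the sum over the first-passage paths that never return to $k+1$. Since $\Gamma_{n-k}\in V(\Lambda)$, Lemma~\ref{lem:visits} and (F1) give $\Gamma_{n-k}\le Cn\Lambda$. The paths counted by $H'\Lambda$ are distinct, and all of them are counted by $H$. Hence $F^{n-k}\le CnH'\Lambda\le CnH$.
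\end{proof}

We next determine how the block maps depend on $n$. By Cramer's rule, every entry of a block map is a linear combination of corner cofactors of $\id-G_n$, divided by $\det(\id-G_n)$. These are determinants of matrices of fixed bandwidth whose rows repeat periodically, apart from a bounded number at each end. Expand such a determinant row by row, remembering which columns in the current band have been used. This computes it by powers of a fixed transfer matrix. So, for large $n$, every entry is a quotient of exponential polynomials.

Collect all their bases $\lambda$, together with the nonzero eigenvalues of the maps $F$, for both letters and both directions. The numbers $\lambda/|\lambda|$ generate a subgroup of $\T$. It is the product of a cyclic group, of some order $q$, and a free abelian group with a basis $\omega=(\omega_1,\dots,\omega_r)$. On a fixed residue class modulo $q$, each of our exponential polynomials can be written as $\sum_\varrho\varrho^np_\varrho(n,\omega^n)$. Here the $\varrho$ are distinct positive reals, and $p_\varrho(t,u)$ is polynomial in $t$ and Laurent polynomial in $u$.

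\begin{lemma}\label{lem:model}
Fix a residue class modulo $q$. There are matrices of rational functions $R(t,u)$ and $X(t,u)$, and a constant $\kappa>0$, such that the following hold for generic $u\in\T^r$.
\begin{enumerate}[(i)]
\item If $n\to\infty$ within the class and $\omega^n\to u$, then $R_n-R(n,\omega^n)$ and $X_n-X(n,\omega^n)$ are $O(e^{-\kappa n})$.
\item For large $t$ and $u'$ near $u$, the maps $R(t,u')$ and $X(t,u')$ are CP, and their sum is a channel.
\item As functions of $y$, both $R(1/y,u)$ and $X(1/y,u)$ are families with a skeleton of the form $(S_0,S_1,0,0,\dots)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sequences as in (i) exist by Weyl's theorem. Consider one entry, and let $\varrho$ be the largest modulus in its denominator. The numerator has no larger modulus, since otherwise \eqref{eq:leading} would make the entry unbounded. Take the quotient of the two coefficients $p_\varrho$. By \eqref{eq:leading}, it satisfies (i), with $\kappa$ depending only on the moduli. Approximate $\widehat X_n$ in the same way. Since $F$ has bounded powers, the resulting map $\widehat X(u)$ does not depend on $t$.

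By \eqref{eq:leading}, a rational function that is exponentially small along these sequences is zero. So Hermiticity and trace preservation pass to the approximations. Inequalities pass as well. Indeed, a principal minor of the relevant Choi matrix is a rational function that is at least $-O(e^{-\kappa n/2})$ along the sequences. It is therefore identically zero or has $h_0(u)>0$ in \eqref{eq:leading}. This proves (ii). It also shows, by Lemma~\ref{lem:sandwich}, that for small $y>0$,
\[R_k\le R(1/y,u)\le CR_k,\qquad\frac yC\widehat X(u)\le X(1/y,u)\le\widehat X(u).\]
Both functions of $y$ are rational and bounded near $0$, and hence analytic there.

All Taylor coefficients $R^{(j)}$ lie in $V(R_k)=V(R^{(0)})$. So $(R^{(0)},0,0,\dots)$ is a skeleton. All Taylor coefficients $X^{(j)}$ lie in $V(\widehat X(u))$. By (F1), for a sufficiently small fixed $y_0>0$,
\[X^{(0)}+y_0X^{(1)}\ge\frac{y_0}{2C}\widehat X(u).\]
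Thus $S_0=X^{(0)}$ and $S_1=X^{(1)}+X^{(0)}/y_0$ are CP, and $V(S_0+S_1)$ contains every coefficient. So $(S_0,S_1,0,0,\dots)$ is a skeleton.
\end{proof}

\subsection{Two-sided Error}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Suppose that $M$ has error $\epsilon<\frac12$ and expected time $2^{o(N^{1/D})}$. We consider the inputs with $n\equiv0\pmod q$ and $m=g(n)+jq$, where $j\in\{0,1\}$. They are members for $j=0$ and non-members for $j=1$. In both cases $m\equiv g(0)\pmod q$, and the expected time is $2^{o(n)}$.

In \eqref{eq:chain}, replace the block maps by their approximations from Lemma~\ref{lem:model}. Evaluate these at $(1/x,u)$ for the $a$-core and at $(g(1/x)+jq,v)$ for the $b$-core. Call the result $\Phi_j(x,w)$, where $w=(u,v)\in\T^{2r}$. Fix a generic $w$. For small $x>0$ and $w'$ near $w$, the map $\Phi_j(x,w')$ is a channel with the same two absorbing subspaces. Its probability of eventual acceptance is
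\[\alpha_j(x,w')=\Tr\bigl(P_{acc}\,\Pi(\Phi_j(x,w'))\rho_0\bigr).\]

By (F4), $\alpha_j$ is the limit as $\lambda\downarrow0$ of a rational function of $(\lambda,x,w')$. Extracting the lowest coefficients in $\lambda$ shows that $\alpha_j$ agrees with a rational function of $(x,w')$ outside the zero set of a nonzero polynomial. As $\alpha_j$ is bounded, \eqref{eq:leading} shows that, for generic $w$, it has a limit $\overline\alpha_j(w)$ as $x\downarrow0$ and $w'\to w$.

We first claim that $\overline\alpha_0(w)=\overline\alpha_1(w)$. For both values of $j$, we have $1/(g(1/x)+jq)=cx^D+O(x^{D+1})$ with the same $c>0$. Substitute this for $y$ in a family with skeleton $(S_0,S_1,0,\dots)$. The result has the skeleton with $S_0$ in position $0$, $cS_1$ in position $D$, and zeros elsewhere. This skeleton does not depend on $j$. By Lemmas~\ref{lem:model}(iii) and~\ref{lem:closure}(ii), the families $\Phi_0(\cdot,w)$ and $\Phi_1(\cdot,w)$ are twins. Theorem~\ref{thm:stability} proves the claim.

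Now fix $j$. By Weyl's theorem, there is a sequence $n\to\infty$ of multiples of $q$ along which $w_n=(\omega^n,\omega^{g(n)+jq})$ tends to $w$. By Lemma~\ref{lem:model}(i), the channels $\Phi_{n,m}$ and $\Phi_j(1/n,w_n)$ differ by $O(e^{-\kappa n})$. After $\lfloor e^{\kappa n/2}\rfloor$ steps, their states therefore differ by $o(1)$. By Markov's inequality, the first chain has been absorbed by then with probability $1-o(1)$, and hence so has the second. Thus $M$ accepts with probability $\alpha_j(1/n,w_n)+o(1)$. It follows that $\overline\alpha_0(w)\ge1-\epsilon$ and $\overline\alpha_1(w)\le\epsilon$, contradicting the claim.
\end{proof}

\subsection{One-sided Error}

When $f(n)=B^n$, the phases $\omega^{g(n)}$ need not be equidistributed. One-sided error, however, gives an exact identity, to which the $p$-adic method of Skolem, Mahler and Lech \cite{Lech} applies. We use Cassels' embedding theorem \cite{Cas}: given a finitely generated field of characteristic zero and finitely many nonzero elements of it, there are infinitely many primes $p$ for which the field embeds in $\mathbb Q_p$ with those elements becoming units.

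\begin{lemma}\label{lem:independent}
Let $g\in\Z[x]$ have degree at least $2$, or let $g(n)=c_1B^n+c_2$ with integers $c_1\ne0$, $c_2$ and $B\ge2$. Let $z_1,\dots,z_s\in\C^\times$ be such that no $z_i/z_j$ with $i\ne j$ is a root of unity, and let $h_1,\dots,h_s$ be exponential polynomials. If $\sum_ih_i(n)z_i^{g(n)}=0$ on an infinite arithmetic progression, then all the $h_i$ vanish on an infinite subprogression.
\end{lemma}
\begin{proof}
Embed all the data in $\mathbb Q_p$, with $p$ odd, so that the $z_i$ and all bases, including $B$, are units. The sequence $g$ is eventually periodic modulo $p-1$. So there is a subprogression $n=n_0+Lt$, with $(p-1)\mid L$, on which $g$ is constant modulo $p-1$. Put
\[\eta(t)=\frac{g(n_0+Lt)-g(n_0)}{p-1},\qquad\beta_i=\log z_i^{p-1}\in p\Z_p.\]
The $\beta_i$ are distinct. For a unit $\lambda$ we have $\lambda^{Lt}=\exp(t\log\lambda^L)$. Hence $\eta$ is a polynomial of degree at least $2$, or has the form $c(e^{\mu t}-1)$ with $c\mu\ne0$. In both cases its Taylor coefficients lie in $\Z_p$ and tend to zero. The hypothesis becomes
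\begin{equation}\label{eq:relation}
\sum_iH_i(t)e^{\beta_i\eta(t)}=0,
\end{equation}
where $H_i(t)=z_i^{g(n_0)}h_i(n_0+Lt)$ is a finite sum of polynomials times exponentials $e^{\nu t}$. The left side is a power series that converges on $\Z_p$ and has infinitely many zeros there. By Strassmann's theorem, \eqref{eq:relation} is an identity of formal power series.

Only finitely many constants occur in this identity. Embed the field that they generate in $\C$, so that it becomes an identity of entire functions. If some $H_i$ is nonzero, take a nontrivial relation of this form with as few terms as possible. It has at least two terms, say those with indices $1$ and $2$. Differentiate it and eliminate the first term. The resulting shorter relation must be trivial, which says that $H_2e^{\beta_2\eta}/(H_1e^{\beta_1\eta})$ is constant. Then $e^{(\beta_2-\beta_1)\eta}$ is a quotient of entire functions of order at most one, so it has order at most one. This is false for both forms of $\eta$. Hence every $H_i$ is zero.
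\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
Suppose that $M$ never rejects a member. In \eqref{eq:chain}, replace each return map by the corresponding $R_k$ and each crossing map by the corresponding $\widehat X$. Call the resulting CP map $\widehat\Phi_{n,m}$. By Lemma~\ref{lem:sandwich},
\[\frac1{C(n+m)}\widehat\Phi_{n,m}\le\Phi_{n,m}\le C\widehat\Phi_{n,m}.\]
It follows that the function
\[h(n,m)=\sum_{t=0}^{\dim\mathcal S}\Tr\bigl(P_{rej}\widehat\Phi_{n,m}^{\,t}\rho_0\bigr)\]
vanishes at $(n,g(n))$ for all large $n$.

Expand the powers of the maps $F$ of the $b$-core according to their eigenvalues. For large $n$ and $m$, this gives $h(n,m)=\sum_zh_z(n,m)z^m$ with $0<|z|\le1$. Each $h_z$ is a polynomial in $m$ whose coefficients are exponential polynomials in $n$. Since $F$ has bounded powers, $h_z$ does not depend on $m$ when $|z|=1$.

Choose a progression of $n$ on which $g(n)$ is constant modulo $q$, and restrict $m$ to that residue class. We may then merge the terms whose bases $z$ differ by a root of unity. Lemma~\ref{lem:independent} gives a large $n$ for which $h_z(n,g(n))=0$ for every $z$. Fix this $n$. The terms with $|z|=1$ then vanish for every $m$ in the class.

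Obtain $\overline\Phi_m$ from $\widehat\Phi_{n,m}$ by replacing each $F^{m-k}$ in the $b$-core by its part belonging to the eigenvalues of modulus one. By (F3), $\overline\Phi_m$ is CP, and it differs from $\widehat\Phi_{n,m}$ by $O(e^{-\kappa m})$. Using it in the definition of $h$ retains exactly the terms with $|z|=1$. Therefore the support $\mathcal U_m$ of $\sum_{t\le\dim\mathcal S}\overline\Phi_m^{\,t}\rho_0$ is annihilated by $P_{rej}$. The supports of the partial sums of $\sum_t\overline\Phi_m^{\,t}\rho_0$ grow strictly until they become invariant, so $\mathcal U_m$ is invariant under $\overline\Phi_m$.

Since $\Phi_{n,m}\le C\widehat\Phi_{n,m}$, one step of the true chain moves weight only $O(e^{-\kappa m})$ out of $\mathcal U_m$ from any state supported there. Dilate each step to an isometry. The norm of the component outside $\mathcal U_m$ then grows by at most $O(e^{-\kappa m/2})$ per step. So $M$ rejects within $t$ steps with probability $O(t^2e^{-\kappa m})$. But every large $m$ in the class gives a non-member, which must be rejected with constant probability. The expected time on these inputs is therefore $\Omega(e^{\kappa m/2})$, and their length is $m+O(1)$.
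\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Quantum Automata and Classical Coins}

For a classical chain with a fixed number of states, small relative changes in the transition probabilities have little effect on the absorption probabilities. This fact drives the lower bounds of \cite{GW,DS}. Aaronson and Drucker \cite{AD} showed that a qubit can detect an arbitrarily small change in the bias of a coin, provided that its rotation angle is tuned to the size of the change. Kindler and O'Donnell \cite{KO} showed that the limiting acceptance probability of a fixed quantum automaton is continuous in a bias that lies strictly between $0$ and $1$.

Theorem~\ref{thm:stability} covers the degenerate regime needed here, in which several biases tend to zero at different rates. Theorem~\ref{thm:power} shows that a fixed machine can sometimes obtain the tuned angle from its input. The two results are compatible because the phases $(e^{2\pi i\theta_0B^n},e^{2\pi i\theta_1B^n})$ accumulate only at points with a coordinate equal to $1$. Such points need not be generic, and then Lemma~\ref{lem:model} does not apply.

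\subsection{Remaining Questions}

Algebraic amplitudes are often taken as the standard choice for 2QCFA \cite{R20,Say26}. Our lower bounds cover them, but our algorithm depends on the freedom to choose the digits of $\theta_0$ and $\theta_1$.

\begin{openProblem}
Can a 2QCFA with algebraic amplitudes recognize $L_{power}$ with bounded error in expected polynomial time?
\end{openProblem}

Our machine also needs its second qubit, in order to toss coins while the counter is running.

\begin{openProblem}
Does one qubit suffice in Theorem~\ref{thm:power}?
\end{openProblem}

Finally, the proof of Theorem~\ref{thm:poly} discards effects that are exponentially small in the length of the shorter block. For two-sided error, this leaves a gap between our lower bound and the upper bound of \cite{YS}.

\begin{openProblem}
Is $L_{square}\in\mathsf{B2QCFA}(2^{o(N)})$?
\end{openProblem}

\end{document}
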